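\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon_0}
\newcommand{\veb}{\varphi_{\eps}(0)}
\newcommand{\T}{\mathsf{T}}
\newcommand{\EHA}{\mathsf{E\text{-}HA}^{\omega}}
\newcommand{\EPA}{\mathsf{E\text{-}PA}^{\omega}}
\newcommand{\EPAp}{\mathsf{E\text{-}PA}^{\omega}_{+}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\RA}{\mathsf{RA}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Succ}{\mathsf{succ}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\eval}{\operatorname{eval}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\pa}[1]{\langle #1\rangle}
\newcommand{\red}{\sqsubseteq}
\newcommand{\restr}{{\upharpoonright}}

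\title{The Equations of System T: Full Extensionality and an Exact Ordinal Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Equations of System T}
\institute{}
\begin{document}
\maketitle

\begin{abstract}
G\"odel's quantifier-free theory $\T$, in Spector's formulation, has only a
weak rule of extensionality, and Howard showed that the extensionality axiom
has no Dialectica interpretation. We prove that $\T$ nevertheless derives
every equation, of any finite type, that is provable in fully extensional
classical arithmetic $\EPA$. The classical elimination of extensionality
gives this up to type level two. Our proof is a new functional
interpretation, which validates extensionality and choice and is verified
inside $\T$. It follows that extensional Martin-L\"of type theory with
$\Pi$, $\Sigma$, equality and natural numbers proves no new equations between
System~T terms. We then assign to each equation a dialogue tree, well-founded
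exactly when the equation is true. For equations provable in $\T$ its height
is below $\eps$ up to level two. From level three on, the supremum of the
heights is exactly the Veblen ordinal $\veb$. Up to level three we also
characterise provability in $\T$ in terms of these trees.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Two higher-order programs may put different questions to their input and
still compute the same functional. When the input is a sequence
$\alpha:\N\to\N$, each run reads finitely many values, so two total programs
that disagree do so on a finitely described input.

One type higher this fails. Given $F:(\N\to\N)\to\N$, start from the zero
sequence $0$ and visit its entries in order, changing an entry to $1$ whenever
this leaves the value of $F$ unchanged. Call the limit $g_F$. The equation
\begin{equation}\label{eq:example}
 F(g_F)=F(0)
\end{equation}
holds for all continuous $F$. It fails for the indicator function of the
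constant sequence $1$. We ask which equations between higher-order programs
can be proved by equational reasoning and induction, and which ordinals
measure them.

Both sides of~\eqref{eq:example} are definable in G\"odel's
System~T~\cite{goedel}. The \emph{terms} of this system are governed by the
ordinal $\eps$~\cite{tait,howard80}. Escard\'o~\cite{escardo13} represents
its type-two functionals by dialogue trees. Escard\'o et
al.~\cite{escardo25} propose describing the system through the heights of such
trees, and Xiao and Sun~\cite{xiaosun} prove that these heights lie below
$\eps$. However, G\"odel introduced $\T$ as a quantifier-free theory of
\emph{equations}, and the trees of terms do not describe that theory: they are
not even invariant under the recursor equations~\cite{escardo25,xiaosun}.

The main difficulty with equations is extensionality,
\begin{equation}\label{eq:ext}
 \forall\vec z\,(f\vec z=g\vec z)\;\to\;Ff=Fg .
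\end{equation}
Ordinary proofs about functionals use this axiom freely, including inside
inductions over quantified statements. The theory $\T$ has only Spector's
quantifier-free rule~\cite{spector}. The Dialectica interpretation, which
converts quantified proofs into proofs in $\T$, breaks down
at~\eqref{eq:ext}: Howard~\cite{howard73} showed that no term finds a point
where $f$ and $g$ differ from the information that $Ff\ne Fg$. We show that
this obstacle costs no equations. Write $\EHA$ and $\EPA$ for intuitionistic
and classical arithmetic in all finite types with~\eqref{eq:ext}, and $\AC$
for the axiom of choice at all types.

\begin{theorem}[Conservativity of extensionality]\label{thm:main}
Let $s,t$ be System~T terms of the same, arbitrary, finite type.
\begin{enumerate}
\item If $\EPA\vdash s=t$, then $\T\vdash s=t$.
\item If $\EHA+\AC$ proves the sentence $\forall x\,\exists y\,(s=t)$, then
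$\T\vdash(s=t)[Yx/y]$ for some closed term $Y$.
\end{enumerate}
\end{theorem}

Using this theorem we carry out an ordinal analysis of equations. To each
equation $e$ between closed terms we assign a primitive recursive
\emph{equality dialogue} $U(e)$. It questions an oracle that claims to describe
a counterexample to $e$, and stops when the answers become inconsistent. The
level of $e$ is the level of the type of its two sides, and $\varphi$ denotes
the Veblen hierarchy.

\begin{theorem}[Exact height bound]\label{thm:height}
If $\T\vdash e$, then $U(e)$ is well-founded and
\[
 h(U(e))<\veb .
\]
If moreover $e$ has level at most two, then $h(U(e))<\eps$. For every
$\rho<\veb$ there is an equation $e$ of level three with $\T\vdash e$ and
$h(U(e))\ge\rho$.
\end{theorem}

Thus the equations of System~T reach far beyond the ordinal of its terms.
Theorem~\ref{thm:criterion} adds an exact criterion for provability up to
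level three.

The closest earlier result is Luckhardt's elimination of
extensionality~\cite{luckhardt,kohlenbach08}. It restricts quantifiers to
hereditarily extensional objects, and yields Theorem~\ref{thm:main}(1) for
equations of level at most two. At higher levels it leaves quantified
extensionality hypotheses on the arguments, and we know of no earlier result
that removes them. Kohlenbach~\cite{kohlenbach01} shows that the weak rule
violates the deduction theorem. Van den Berg~\cite{berg} studies observational
equality in finite-type arithmetic, and van den Berg and
Passmann~\cite{bergpassmann} model converse extensionality by equipping
functionals with apartness data. Friedman~\cite{friedman75} showed that the
set of \emph{true} equations is $\Pi^1_1$-complete. Our trees implement his
method of countable models, while our theorems concern \emph{provable}
equations. For Theorem~\ref{thm:height} we also use Grilliot's
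argument~\cite{grilliot} and Feferman's analysis of the search
operator~\cite{feferman,avigadfeferman}.

Our interpretation turns each formula into a statement $\exists u\,(a(u)=0)$,
where $a(u)$ is a term of higher type. To justify $a=0\to b=0$, G\"odel
supplies an argument at which to test $a$, and Diller and
Nahm~\cite{dillernahm} supply finitely many. We supply instead a functional
$K$ with $K0=0$ and $Ka=b$. Since $K$ receives the whole of $a$,
extensionality is immediate. A group operation at every type lets us combine
these functionals and discharge hypotheses, and uniqueness of primitive
recursion handles induction. The use of the group operation is related to
Lambek's use of Mal'cev operations to express uniqueness of iteration by
equations; see~\cite{okadascott}.

Section~\ref{sec:prelim} presents the theories and the results we quote.
Section~\ref{sec:translation} gives the interpretation and proves
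Theorem~\ref{thm:main}. Section~\ref{sec:dialogues} constructs equality
dialogues, and Section~\ref{sec:bounds} determines their heights.

\section{System T and Extensional Arithmetic}
\label{sec:prelim}

Our metatheory is classical set theory. An equation is \emph{true} if it holds
in the full type hierarchy over $\N$.

\subsection{System T}

Types are built from $\iota$ by $\to$, with $\lev(\iota)=0$ and
$\lev(\sigma\to\tau)=\max\{\lev(\sigma)+1,\lev(\tau)\}$. Terms are the simply
typed $\lambda$-terms over $0$, $\Succ$ and the recursors $\Rec_\sigma$. The
defining equations are $\beta$-conversion and
\[
 \Rec\,f\,a\,0=a,\qquad \Rec\,f\,a\,(n+1)=f\,n\,(\Rec\,f\,a\,n).
\]
Formulas of $\T$ are propositional combinations of equations of type $\iota$.
An equation $s=t$ of higher type abbreviates the ground equation
$s\vec z=t\vec z$, where $\vec z$ are fresh variables. The theory $\T$ has
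propositional logic, the equality and successor axioms at $\iota$, the defining
equations, the rules of substitution and induction, and Spector's rule
\[
 \frac{A\to s=t}{A\to r\,s=r\,t}.
\]
This is the $\lambda$-formulation of the system qf-WE-HA$^\omega$
of~\cite{troelstra}. It contains primitive recursive arithmetic. We use two
consequences of Spector's rule: provable equality is a congruence for
application and abstraction, and $m=n\to r[m]=r[n]$ is provable for $m,n$ of
type $\iota$.

We write $0$ also for the constantly zero functional of any type. As usual in
functional interpretations, a letter may stand for a finite, possibly empty,
tuple. Then $f\,a$ is the tuple of the terms $f_i\,a_1\cdots a_m$, and
abstractions and equations are read componentwise. Simultaneous recursion
reduces to ordinary recursion by the definable pairing of
functionals~\cite[\S1.6]{troelstra}.

Induction in $\T$ cannot assume an equation of higher type as its hypothesis.
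We use the following familiar substitute.

\begin{lemma}[Uniqueness of recursion]\label{lem:unique}
Let $n$ not be free in $f,g,H$. If $\T$ proves $f\,0=g\,0$,
$f(n+1)=H\,n\,(f\,n)$ and $g(n+1)=H\,n\,(g\,n)$, then $\T\vdash f=g$.
\end{lemma}
\begin{proof}
Fix a component $i$ and fresh variables $N,\vec z$ such that $f_i\,N\,\vec z$
is ground. Using truncated subtraction, define by recursion on $j$
\[
 L_0=\lambda y.\,y_i\,\vec z,\qquad
 L_{j+1}=\lambda y.\,L_j\bigl(H\,(N-j-1)\,y\bigr).
\]
We prove the quantifier-free formula $j\le N\to L_j(f(N-j))=L_0(f\,N)$ by
induction on $j$. The base is immediate. For the step put $m=N-j-1$.
Congruence gives $L_{j+1}(f\,m)=L_j(f(m+1))$, and $j+1\le N$ implies
$m+1=N-j$. Taking $j=N$ yields $f_i\,N\,\vec z=L_N(f\,0)$. Likewise
$g_i\,N\,\vec z=L_N(g\,0)$, and the right-hand sides agree by congruence.
\qed
\end{proof}

\subsection{Extensional Arithmetic}

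The theory $\EHA$ has the same terms and atomic formulas, with intuitionistic
logic and quantifiers at all types. Here $s=t$ abbreviates
$\forall\vec z\,(s\vec z=t\vec z)$. Its axioms are the defining equations, the
successor axioms, the equivalence-relation axioms for ground equality,
induction for all formulas, and~\eqref{eq:ext} for $F:\sigma\to\iota$ and
every $\sigma$, including $\iota$. We take $\bot$ to be $0=1$ and define
$A\vee B$ as $\exists n\,((n=0\to A)\wedge(n\ne0\to B))$. The rules for
disjunction are then derivable. Classical logic gives $\EPA$. The schema $\AC$
is $\forall x\exists y\,A\to\exists Y\forall x\,A[Yx/y]$. Every theorem of
$\T$ is a theorem of $\EHA$.

The remaining notions are needed only for the ordinal analysis. The theory
$\EPAp$ extends $\EPA$ by weak K\"onig's lemma and by the instances of $\AC$ in
which $A$ is quantifier-free and the types of $(x,y)$ are
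$(\iota\to\iota,\iota)$ or $(\iota,\iota\to\iota)$. Adding $(\mu)$ means adding
a constant that returns the least $n$ with $\xi n\ne0$, and $0$ if there is
none, for each $\xi:\iota\to\iota$. The sentence $(\exists^2)$ is
\[
 \exists E\,\forall\xi\,\bigl(E\xi=0\leftrightarrow\forall n\,(\xi n=0)\bigr).
\]
We write $\RA$ for the theory $(\Pi^0_1\text{-CA})_{<\eps}$ of second-order
arithmetic. It has arithmetical comprehension, full induction, and, for each
ordinal below $\eps$, the axiom that the Turing jump of any set can be iterated
along the standard ordering of that type.

\subsection{Dialogue Trees and Quoted Results}

A dialogue tree is a leaf $\eta(n)$ or a node $\beta_i(\psi)$, which queries
position $i$ and has a child $\psi(n)$ for each answer $n$. We allow infinite
branches and state well-foundedness explicitly. For well-founded $d$, we write
$\eval(d,\alpha)$ for the label reached when $\alpha$ answers the queries.
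Height is given by $h(\eta(n))=0$ and
$h(\beta_i(\psi))=\sup_n(h(\psi(n))+1)$.

Section~\ref{sec:bounds} uses four known results.
\begin{description}
\item[(F1)] For every closed term $Y:(\iota\to\iota)\to\iota$ there is a
well-founded $d$ with $h(d)<\eps$ and $\eval(d,\alpha)=Y\alpha$ for all
$\alpha$~\cite{escardo13,xiaosun}.
\item[(F2)] If $\EPAp$ proves a sentence
$\forall\alpha^{\iota\to\iota}\exists n^\iota P(\alpha,n)$ with $P$
quantifier-free, then $\T\vdash P(\alpha,Y\alpha)$ for a closed term $Y$. In
particular, $\EPAp$ is conservative over $\T$ for ground equations with only
number variables~\cite{luckhardt}, \cite[Ch.~10]{kohlenbach08}.
\item[(F3)] Every $\Pi^1_1$ sentence provable in $\EPAp+(\mu)$ is provable in
$\RA$. This is Feferman's theorem~\cite{feferman},
\cite[\S8]{avigadfeferman}, preceded by elimination of
extensionality~\cite[Ch.~10]{kohlenbach08}.
\item[(F4)] The proof-theoretic ordinal of $\RA$ is $\veb$. That is, $\RA$
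proves that the standard notations below $\rho$ are well-ordered, for each
$\rho<\veb$, and each primitive recursive tree that it proves well-founded has
height below $\veb$; see~\cite{friedman70,schuette,feferman}.
\end{description}

\section{Functional Translation}
\label{sec:translation}

Throughout this section, equalities between terms are asserted as theorems
of $\T$ unless another theory is named.

\subsection{Reduction between Terms}

Let $\oplus$ be bitwise exclusive or on $\iota$, extended pointwise to all
types and tuples. It is associative and commutative, with $a\oplus0=a$ and
$a\oplus a=0$. Hence $s=t$ is provable exactly when $s\oplus t=0$ is. Put
\[
 C\pa a=C\,a\oplus C\,0,
\]
so that $C\pa0=0$ for every $C$. For tuples of terms $a,b$, write $b\red a$ if
there is a tuple of terms $K$ with
\begin{equation}\label{eq:reduction}
 \T\vdash K\,0=0\qquad\text{and}\qquad\T\vdash K\,a=b .
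\end{equation}
The terms $K$ may have free variables, including those of $a$ and $b$.

\begin{lemma}[Reduction]\label{lem:reduction}
The relation $\red$ is a preorder, respects provable equality, and is stable
under substitution. Moreover:
\begin{enumerate}
\item $0\red a$. If $b\red a$ and $\T\vdash a=0$, then $\T\vdash b=0$.
\item $(b,b')\red a$ if and only if $b\red a$ and $b'\red a$. In that case
$b\oplus b'\red a$, when the types agree.
\item $f\,t\red f$ and $C\pa a\red a$.
\item If $b\red a$ and $x$ is not free in $a$, then $\lambda x.b\red a$.
\item $b\red n+1$ for every $b$ and every $n:\iota$.
\item $F\,s\oplus F\,t\red s\oplus t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The preorder laws use identity and composition. The other two opening claims
use congruence and the substitution rule. For (1), take $K=0$; for its second
part, $b=Ka=K0=0$. For (2), use projections, tupling and pointwise sum. For
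(3), take $\lambda h.\,h\,t$ and $\lambda h.\,C\pa h$. For (4), replace $K$ by
$\lambda h\,x.\,K\,h$. For (5), let $K\,h$ be $0$ if $h=0$ and $b$ otherwise.
For (6), take $K=\lambda h.\,F(h\oplus t)\oplus F\,t$.
\qed
\end{proof}

The next lemma gives one reduction for an entire sequence, although its $n$th
entry depends on $n$ uses of the step.

\begin{lemma}[Iterated reduction]\label{lem:iterated}
Let $n$ not be free in $a$ or $C$, and put
$d=\lambda n.\,a(n+1)\oplus(C\,n)\pa{a\,n}$. Then $a\red(a\,0,\,d)$.
\end{lemma}
\begin{proof}
Define $K$ by recursion:
\[
 K\,h_0\,h\,0=h_0,\qquad
 K\,h_0\,h\,(n+1)=h\,n\oplus(C\,n)\pa{K\,h_0\,h\,n}.
\]
Since $(C\,n)\pa0=0$, the zero sequence satisfies the recursion that defines
$K\,0\,0$. The group laws give $a(n+1)=d\,n\oplus(C\,n)\pa{a\,n}$, so $a$
satisfies the recursion that defines $K\,(a\,0)\,d$. By
Lemma~\ref{lem:unique}, $K\,0\,0=0$ and $K\,(a\,0)\,d=a$.
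\qed
\end{proof}

\subsection{Translation}

To each formula $A$ we assign a tuple $u$ of \emph{witness variables} and a
tuple of terms $|A|(u)$, its \emph{defect}. The intended reading of $A$ is
$\exists u\,(|A|(u)=0)$. A ground equation has no witness variables. The
clauses are
\begin{equation}\label{eq:translation}
\begin{aligned}
 |s=t|&=s\oplus t,\\
 |A\wedge B|(u,v)&=\bigl(|A|(u),\,|B|(v)\bigr),\\
 |\exists x\,A|(x,u)&=|A|(u),\\
 |\forall x\,A|(W)&=\lambda x.\,|A|(W\,x),\\
 |A\to B|(V,C)&=\lambda u.\,|B|(V\,u)\oplus(C\,u)\pa{|A|(u)}.
\end{aligned}
\end{equation}
They determine the types of the witnesses. The free variables of $|A|(u)$ are
among $u$ and those of $A$, and the translation commutes with substitution. An
equation $s=t$ of higher type again has no witnesses and has defect
$s\oplus t$.

\subsection{Soundness}

\begin{theorem}[Soundness]\label{thm:sound}
Suppose $A_1,\dots,A_m\vdash B$ in $\EHA+\AC$. Let $u_1,\dots,u_m$ be fresh
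witness variables and put $\gamma=(|A_1|(u_1),\dots,|A_m|(u_m))$. Then there
are terms $t$ with $|B|(t)\red\gamma$. In particular, if $m=0$, then
$\T\vdash|B|(t)=0$.
\end{theorem}
\begin{proof}
By induction on a natural deduction derivation. Item numbers refer to
Lemma~\ref{lem:reduction}. Assumptions, weakening and the rules for conjunction
follow from item~2. Since $|\bot|=1$, the rule for $\bot$ follows from item~5,
with witness $0$.

\emph{Implication elimination.} Suppose $|A\to B|(V,C)\red\gamma$ and
$|A|(t)\red\gamma$. Item~3 gives
\[
 |B|(V\,t)\oplus(C\,t)\pa{|A|(t)}\red\gamma,\qquad
 (C\,t)\pa{|A|(t)}\red\gamma .
\]
Their sum is $|B|(V\,t)$, and item~2 applies.

\emph{Implication introduction.} The induction hypothesis provides $t$ and
$K$, possibly containing the witness variables $u$ of $A$, with
\[
 K\,0\,0=0,\qquad K\,\gamma\,(|A|(u))=|B|(t).
\]
Put $V=\lambda u.\,t$ and $C=\lambda u\,h.\,K\,\gamma\,h$. Then
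$(C\,u)\pa{|A|(u)}=|B|(t)\oplus K\,\gamma\,0$, so
\[
 |A\to B|(V,C)=\lambda u.\,K\,\gamma\,0 .
\]
The terms $\lambda h.\,K\,h\,0$ show that $K\,\gamma\,0\red\gamma$. Item~4
applies because $u$ is not free in $\gamma$.

\emph{Quantifiers.} For $\forall$-introduction, replace the witness $t$ by
$\lambda x.t$ and use item~4; the eigenvariable is not free in $\gamma$. For
$\forall$-elimination at $r$, replace $W$ by $W\,r$ and use item~3. For
$\exists$-introduction at $r$, replace $t$ by $(r,t)$, which leaves the defect
unchanged. For $\exists$-elimination, we have $|A[r/x]|(t)\red\gamma$ and
$|B|(s)\red(\gamma,|A|(u))$, with $x,u$ not free in $\gamma$ or $B$. Substitute
$r,t$ for $x,u$ in the second reduction and use item~2 and transitivity.

It remains to treat the axioms. By the cases above, we may treat their
premises as assumptions.

\emph{Equality and successor.} The defects of reflexivity and of the defining
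equations are $0$. Symmetry and transitivity follow from the group laws and
item~2. The axiom $n+1=0\to\bot$ is covered by item~5. Injectivity of successor
is item~6 with the predecessor function for $F$.

\emph{Extensionality.} The premise of~\eqref{eq:ext} has defect $f\oplus g$
and its conclusion has defect $Ff\oplus Fg$. This is item~6.

\emph{Choice.} Premise and conclusion both have witnesses $(Y,W)$ and defect
$\lambda x.\,|A[Yx/y]|(W\,x)$.

\emph{Induction.} Let $u_0$ be the witness variables of $A(0)$, and $(V,C)$
those of $\forall n\,(A(n)\to A(n+1))$. The latter formula has defect
\[
 \delta=\lambda n\,u.\,|A(n+1)|(V\,n\,u)\oplus(C\,n\,u)\pa{|A(n)|(u)}.
\]
Define $W\,0=u_0$ and $W(n+1)=V\,n\,(W\,n)$. Put
$a=\lambda n.\,|A(n)|(W\,n)$, which is $|\forall n\,A(n)|(W)$. Apply
Lemma~\ref{lem:iterated} with $\lambda n.\,C\,n\,(W\,n)$ in place of $C$. Its
term $d$ equals $\lambda n.\,\delta\,n\,(W\,n)$, so $d\red\delta$ by items~3
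and~4. Therefore
\[
 a\red(a\,0,\,d)\red\bigl(|A(0)|(u_0),\,\delta\bigr),
\]
as required.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
For (1), apply the G\"odel--Gentzen negative translation. Ground equations are
decidable in $\EHA$, so atoms may be left unchanged. The translation then fixes
equations and~\eqref{eq:ext}, and sends induction axioms to induction axioms.
Hence $\EHA\vdash s=t$, and Theorem~\ref{thm:sound} gives
$\T\vdash s\oplus t=0$.

For (2), Theorem~\ref{thm:sound} gives a term $Y$ with
$\T\vdash\lambda x.\,(s\oplus t)[Yx/y]=0$. Substitute $0$ for any free
variables of $Y$.
\qed
\end{proof}

The proof is an effective transformation of derivations. It applies unchanged
when the same constants and equational axioms are added to all the theories,
provided the rules of $\T$ may be applied to their consequences. Spector's bar
recursors are an example. Part~(2) has no classical version: $\EPA$ proves
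$\forall F,f,g\,\exists n\,(fn=gn\to Ff=Fg)$, and no term supplies
$n$~\cite{howard73}.

\subsection{Type Theory and Transfinite Recursion}

The syntactic category of $\T$ has tuples of types as objects, and tuples of
closed terms modulo provable equality as morphisms.

\begin{corollary}[Extensional type theory]\label{cor:lccc}
The syntactic category of $\T$ embeds fully and faithfully in a locally
cartesian closed category, preserving finite products, exponentials and the
natural numbers object. Hence every equation between System~T terms that is
provable in extensional Martin-L\"of type theory with $\Pi$, $\Sigma$, equality
types and natural numbers, and without universes, is provable in $\T$.
\end{corollary}
\begin{proof}
We use the standard category of partial equivalence relations, with all
conditions read as provable in $\EHA$. An object is a tuple of types $\sigma$
with a formula $R(x,x')$ defining a partial equivalence relation on it. A
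morphism $(\sigma,R)\to(\tau,S)$ is a tuple of closed terms preserving the
relations, where $f$ and $g$ are identified if $R(x,x)\to S(fx,gx)$. Products
are given by concatenation and equalisers by restricting $R$. The dependent
product of $q:(\upsilon,Q)\to(\sigma,R)$ along $p:(\sigma,R)\to(\tau,S)$ has
types $(\tau,\sigma\to\upsilon)$. It relates $(y,s)$ to $(y',s')$ when
$S(y,y')$ and
\[
 \forall x,x'\,\bigl(R(x,x')\wedge S(px,y)\to Q(sx,s'x')\wedge R(q(sx),x)\bigr).
\]
Currying gives its universal property. The object $(\iota,=)$ is a natural
numbers object, by the recursor and induction.

Send $\sigma$ to $(\sigma,=)$. This functor is full by construction, preserves
exponentials by~\eqref{eq:ext}, and is faithful by Theorem~\ref{thm:main}. The
last claim follows by interpreting type theory in this
category~\cite{hofmann}.
\qed
\end{proof}

We shall also need transfinite recursion below $\eps$. Its definability in
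System~T is known (see~\cite{terlouw}), and we recover it here from
Theorem~\ref{thm:main}.

\begin{lemma}[Jump hierarchies]\label{lem:RA}
With sets read as characteristic functions, $\EPA+(\exists^2)$ proves every
theorem of $\RA$.
\end{lemma}
\begin{proof}
Let $\prec$ be a standard well-ordering of $\N$ of type below $\eps$. For
$f:\iota\to\iota\to\iota$, let $f\restr n$ agree with $f$ at all $m\prec n$ and
be zero elsewhere. We claim that $\EHA+\AC$ proves
\[
 \forall H\,\exists f\,\forall n\;\bigl(f\,n=H\,n\,(f\restr n)\bigr).
\]
Gentzen's proof gives $\prec$-induction for all formulas. By this induction and
extensionality, solutions on initial segments agree on their common domain. If
solutions $f_m$ on $\{k:k\preceq m\}$ exist for all $m\prec n$, choice collects
them. Then $\lambda m.\,f_m\,m$ is a solution below $n$, which $H$ extends to
$n$. So such solutions exist for all $n$, and one more use of choice proves the
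claim.

By Theorem~\ref{thm:main}(2), a closed term computes $f$ from $H$, provably in
$\T$. Given $(\exists^2)$, arithmetical operations on sets are represented by
functionals. This gives arithmetical comprehension, and a functional $H$ whose
solution is the jump hierarchy of a given set. Full induction is part of
$\EPA$.
\qed
\end{proof}

\section{Equality Dialogues}
\label{sec:dialogues}

Let $e$ be an equation $s_1=s_2$ between closed terms of type $\sigma$. Choose
variables $\vec x$ so that $s_1\vec x\oplus s_2\vec x$ is ground. Their levels
are below $\lev(\sigma)$. Bracket abstraction turns this term into a provably
equal term $t_e$, built by application from $\vec x$ and finitely many typed
constants $0,\Succ,\mathsf K,\mathsf S,\Rec$. Call these variables and
constants the \emph{symbols} of $e$. Thus $e$ fails exactly when
$\exists\vec x\,(t_e\ne0)$. Let $\mathcal S$ be the finite set of all
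subexpressions of the types of the symbols.

\subsection{Countermodels}

We describe a countable structure by using all natural numbers as
\emph{names} at each type in $\mathcal S$. At $\iota$, a number names itself.
The data are:
\begin{itemize}
\item a name for each symbol, which we denote by the symbol itself;
\item an application map $(a,b)\mapsto a\cdot b$ for each arrow type in
$\mathcal S$;
\item a map $\chi_\sigma:\N^2\to\N^k$ for each
$\sigma=\sigma_1\to\cdots\to\sigma_k\to\iota$ in $\mathcal S$.
\end{itemize}
We write $a\cdot\vec c$ for application to a full list of arguments, and
$a\approx b$ if $a\cdot\vec c=b\cdot\vec c$ for all names $\vec c$. The data
form a \emph{countermodel} to $e$ if the following hold for all names of the
appropriate types.
\begin{description}
\item[(M1)] The constants among the symbols satisfy their equations: the name
of $0$ is $0$, and
\[
\begin{gathered}
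 \Succ\cdot n=n+1,\qquad \mathsf K\cdot a\cdot b\approx a,\qquad
 \mathsf S\cdot a\cdot b\cdot c\approx a\cdot c\cdot(b\cdot c),\\
 \Rec\cdot f\cdot a\cdot0\approx a,\qquad
 \Rec\cdot f\cdot a\cdot(n+1)\approx f\cdot n\cdot(\Rec\cdot f\cdot a\cdot n).
\end{gathered}
\]
\item[(M2)] If $a\cdot\chi(a,b)=b\cdot\chi(a,b)$, then
$f\cdot a\approx f\cdot b$.
\item[(M3)] The value of $t_e$, computed with $\cdot$, is not $0$.
\end{description}

Pack the data into one function $\alpha:\N\to\N$ by a fixed primitive recursive
coding. Each condition is a family of numerical instances, and each instance is
checked by finitely many queries to $\alpha$. Fix a primitive recursive
enumeration of the instances, uniformly in $e$.

\begin{definition}[Equality dialogue]
The tree $U(e)$ queries positions $0,1,2,\ldots$ in order. After $n$ answers it
stops with $\eta(0)$ if these answers refute one of the first $n$ instances.
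Otherwise it makes the next query.
\end{definition}

We identify a node with its sequence of answers. The tree is primitive
recursive uniformly in a code of $e$, and its infinite branches are exactly the
codes of countermodels. None of our results depends on the choice of coding or
enumeration.

\subsection{From Countermodels to Functionals}

The next lemma formalises Friedman's partial homomorphism
argument~\cite{friedman75}.

\begin{lemma}[Lifting]\label{lem:lifting}
For each $e$, the theory $\EPA+(\mu)$ proves that if $e$ has a countermodel,
then $e$ fails. If $e$ has level at most two, $\EPA$ suffices.
\end{lemma}
\begin{proof}
Fix a countermodel. By induction on $\sigma\in\mathcal S$, relate names $a$ to
objects $y$ of type $\sigma$ by
\[
 a\sim y\iff a\cdot\vec b=y\,\vec z\ \text{ whenever }\vec b\sim\vec z .
\]
At $\iota$ this is equality. The relation is preserved by application and by
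replacing $a$ with any $a'\approx a$. By (M1), the name of each constant is
related to that constant. For $\Rec$ this uses induction on the numerical
argument. It therefore suffices to find objects related to the names of
$\vec x$. At these objects $t_e$ has its value in the countermodel, which is
nonzero by (M3).

Let $\up_\iota$ and $\dn_\iota$ be the identity. At other types define
\[
\begin{aligned}
 \up_\sigma(a)&=\lambda\vec z.\,a\cdot\dn(\vec z),\\
 \dn_\sigma(y)&=\text{the least $a$ with }
   \forall\vec c\,\bigl(a\cdot\vec c=y\,(\up(\vec c))\bigr),
   \text{ or $0$ if there is none}.
\end{aligned}
\]
These are terms in $\alpha$ and $\mu$. We show by induction on $\sigma$ that
$a\sim\up(a)$, and that $a\sim y$ implies $\dn(y)\approx a$.

For the first claim, let $\vec b\sim\vec z$. By induction,
$\dn(z_i)\approx b_i$. Replacing one argument at a time with (M2) gives
$a\cdot\vec b=a\cdot\dn(\vec z)$. For the second, $\vec c\sim\up(\vec c)$ by
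induction, so $a$ satisfies the condition defining $\dn(y)$. Any two names
satisfying that condition are related by $\approx$.

If $e$ has level at most two, we need only the first claim at types of level at
most one. There $\up$ involves only $\dn_\iota$, and $\mu$ is not used.
\qed
\end{proof}

\subsection{From Functionals to Countermodels}

\begin{lemma}[Truth]\label{lem:truth}
An equation $e$ is true if and only if $U(e)$ is well-founded.
\end{lemma}
\begin{proof}
An infinite branch makes $e$ false by Lemma~\ref{lem:lifting}. Conversely, take
values of $\vec x$ with $t_e\ne0$. For every two distinct functionals of a type
in $\mathcal S$, choose arguments on which they differ. Close $\N$, the zero
functionals and the values of the symbols under application and these choices.
This gives a nonempty countable set at each type in $\mathcal S$. Enumerating
these sets, by the identity at $\iota$, gives a countermodel.
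\qed
\end{proof}

This proof chooses objects of higher type. Up to level three the choices can be
avoided.

\begin{lemma}[Term countermodel]\label{lem:term-model}
For each $e$ of level at most three, $\EPA+(\exists^2)$ proves that if $e$
fails, then some set is the graph of an infinite branch of $U(e)$.
\end{lemma}
\begin{proof}
Fix values of $\vec x$ with $t_e\ne0$. Put $\val_\iota(a)=a$. For the other
$\sigma\in\mathcal S$, define $\val_\sigma:\iota\to\sigma$ by simultaneous
course-of-values recursion, using a coding $[\cdots]$ of tuples that exceeds
its entries:
\[
\begin{aligned}
 \val_\sigma([0,i])&=\text{the $i$th symbol},
   &&\text{if it has type $\sigma$},\\
 \val_\sigma([1,\tau,a,b])&=\val_{\tau\to\sigma}(a)\,(\val_\tau(b)),
   &&\text{if $(\tau\to\sigma)\in\mathcal S$}.
\end{aligned}
\]
All remaining names have value $0$. Name a ground symbol by its value, and the
$i$th symbol by $[0,i]$ otherwise. At type $\tau\to\sigma$, let $a\cdot b$ be
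$\val(a)(\val(b))$ if $\sigma=\iota$, and $[1,\tau,a,b]$ otherwise. Then
$\val(a\cdot b)=\val(a)(\val(b))$, which gives (M1) and (M3).

Let $\chi(a,b)$ be the first $\vec c$ with $a\cdot\vec c\ne b\cdot\vec c$, or
the zero tuple if there is none. For (M2) we must show that $a\approx b$
implies $f\cdot a\approx f\cdot b$. Define, by induction on types,
\[
 a\equiv b\iff a\cdot\vec c=b\cdot\vec d\ \text{ whenever }\vec c\equiv\vec d .
\]
This relation is preserved by application and respects $\approx$. Names with
value $0$ are self-related. So are the constants, by (M1) and induction for
$\Rec$. A variable $x_i$ has level at most two, so its arguments have level at
most one. Related names at such types agree on all numbers and therefore have
equal values. By extensionality, $x_i$ is self-related.

Course-of-values induction now shows that every name is self-related at every
type in $\mathcal S$. Thus $a\approx b$ implies $a\equiv b$, and hence
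$f\cdot a\cdot\vec c=f\cdot b\cdot\vec c$ for all $f$ and $\vec c$.

The graph of the packed data is arithmetical in the application maps, so it
exists by $(\exists^2)$.
\qed
\end{proof}

\section{Ordinal Bounds}
\label{sec:bounds}

Lifting gives the upper bounds. For the lower bound we prove a suitable
equation in $\EPA$ and transfer it to $\T$ by Theorem~\ref{thm:main}.

\subsection{The Upper Bounds}

\begin{lemma}[Provable well-foundedness]\label{lem:upper}
If $\EPAp\vdash e$, then $\RA$ proves that $U(e)$ is well-founded, and
$h(U(e))<\veb$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lifting}, $\EPAp+(\mu)$ proves that $U(e)$ has no infinite
branch. This is a $\Pi^1_1$ sentence, so (F3) and (F4) apply.
\qed
\end{proof}

\begin{lemma}[Level two]\label{lem:level-two}
If $\T\vdash e$ and $e$ has level at most two, then $h(U(e))<\eps$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lifting}, $\EPA$ proves that every $\alpha$ reaches a leaf of
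$U(e)$. By (F2) and (F1), there is a tree $d_0$ with $h(d_0)<\eps$ such that
every $\alpha$ reaches a leaf of length at most $\eval(d_0,\alpha)$.

We show the following by induction on a well-founded tree $d$. If every
$\alpha$ extending a node $w$ of $U(e)$ reaches a leaf of length at most
$\eval(d,\alpha)$, then the subtree at $w$ has height below
$\omega\cdot(h(d)+1)$. For $d=\eta(n)$ the height is at most $n$. For
$d=\beta_i(\psi)$, each node $w'$ of length $\max\{|w|,i+1\}$ that extends $w$
satisfies the hypothesis for $\psi(w'(i))$. Its subtree therefore has height
below $\omega\cdot h(d)$. So the subtree at $w$ has height at most
$\omega\cdot h(d)+i+1$.

At the root we obtain $h(U(e))<\omega\cdot(h(d_0)+1)<\eps$.
\qed
\end{proof}

\subsection{The Lower Bound}

We return to~\eqref{eq:example}. For a finite sequence $w$, let $\widehat w$ be
its extension by zeros, and let $\bar g m$ list the first $m$ values of $g$.
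Define terms by
\[
\begin{aligned}
 g_F(m)&=\begin{cases}
  1&\text{if }F\bigl(\widehat{\bar g_Fm*1}\bigr)=F(0),\\
  0&\text{otherwise},\end{cases}\\
 g_F^\xi(m)&=\begin{cases}
  g_F(m)&\text{if $\xi k=0$ for all $k\le m$},\\
  0&\text{otherwise},\end{cases}\\
 E_F(\xi)&=F(g_F^\xi)\oplus F(g_F).
\end{aligned}
\]
The following form of Grilliot's argument~\cite{grilliot} has a
quantifier-free hypothesis.

\begin{lemma}[A quantifier from an inequation]\label{lem:quantifier}
$\EPA$ proves that if $F(g_F)\ne F(0)$, then $E_F$ witnesses $(\exists^2)$.
\end{lemma}
\begin{proof}
Induction on $m$ gives $F(\widehat{\bar g_Fm})=F(0)$. Indeed, appending $0$
does not change the extended sequence, and $1$ is appended only when the value
is preserved. If $\xi=0$, then $g_F^\xi=g_F$ and $E_F(\xi)=0$. Otherwise let
$m$ be least with $\xi m\ne0$. Then $g_F^\xi=\widehat{\bar g_Fm}$, so
$E_F(\xi)=F(0)\oplus F(g_F)\ne0$.
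\qed
\end{proof}

We combine this with the diagonal argument familiar from $\Sigma^1_1$
boundedness.

\begin{lemma}[Tall equations]\label{lem:lower}
For every $\rho<\veb$ there is an equation $e$ of level three with
$\T\vdash e$ and $h(U(e))\ge\rho$.
\end{lemma}
\begin{proof}
Say that $r:\N\to\N$ \emph{ranks} a tree if it assigns a notation below $\rho$
to the code of each node, strictly decreasing from each node to its children.
There is a closed term $q$ such that $\forall k\,(q\,c\,r\,k=0)$ expresses that
$r$ ranks the equality dialogue of the equation with code $c$. Define a closed
term $s$ by
\[
 s\,c\,F\,r=\begin{cases}
 1&\text{if $F(g_F)\ne F(0)$ and $E_F(q\,c\,r)=0$},\\
 0&\text{otherwise}.\end{cases}
\]
The usual diagonal construction gives a closed term $c_0:\iota$ whose value is
the code of the equation
\[
 e:\qquad s\,c_0=\lambda F\,r.\,0 .
\]
This equation has level three.

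Argue in $\EPA$, and suppose $s\,c_0\,F\,r\ne0$. By
Lemma~\ref{lem:quantifier}, $(\exists^2)$ holds and $r$ ranks $U(e)$. Since $e$
fails, Lemma~\ref{lem:term-model} gives the graph of an infinite branch of
$U(e)$. The values of $r$ along this branch form a set by arithmetical
comprehension. It is a nonempty set of notations below $\rho$ with no least
element, contradicting (F4) and Lemma~\ref{lem:RA}. Hence $\EPA\vdash e$, and
$\T\vdash e$ by Theorem~\ref{thm:main}.

In particular $e$ is true, so $U(e)$ is well-founded by Lemma~\ref{lem:truth}.
Let $F$ be the indicator function of the constant sequence $1$. Then $g_F$ is
that sequence, and $F(g_F)\ne F(0)$. The truth of $e$ at $F$ says that no $r$
ranks $U(e)$. If $h(U(e))<\rho$, assigning to each node the notation for the
height of its subtree would give such an $r$. Therefore $h(U(e))\ge\rho$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:height}]
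Combine Lemmas~\ref{lem:upper}, \ref{lem:level-two} and~\ref{lem:lower}.
\qed
\end{proof}

\subsection{A Criterion for Provability}

We separate an equation into its instances at finite functionals and the
well-foundedness of its dialogue. Any $p:\iota\to\iota$ acts on all types by
\[
 p^\iota=p,\qquad p^{\sigma\to\tau}f=p^\tau\circ f\circ p^\sigma .
\]
For $\pi_n=\lambda x.\min\{x,n\}$, the functional $\pi_n^\sigma x$ is described
by a finite table. Precisely, there are terms $b_\sigma$, $\cod_\sigma$ and
$\dec_\sigma$ such that $\EHA$ proves
\begin{equation}\label{eq:tables}
 \cod_\sigma n\,x<b_\sigma n,\qquad
 \dec_\sigma n\,(\cod_\sigma n\,x)=\pi_n^\sigma x .
\end{equation}
At $\iota$, take $b\,n=n+1$, $\cod n=\pi_n$ and $\dec n\,c=c$. At
$\sigma\to\tau$, take $b\,n=(b_\tau n)^{b_\sigma n}$. Let $\cod n\,f$ be the
number whose $c$th digit in base $b_\tau n$, for $c<b_\sigma n$, is
$\cod_\tau n\,(f(\dec_\sigma n\,c))$. Let $\dec n\,d\,x$ apply $\dec_\tau n$ to
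digit number $\cod_\sigma n\,x$ of $d$. (In base one all digits are zero.)
Induction on types gives~\eqref{eq:tables}. The \emph{finite part}
$e^{\mathrm{fin}}$ of $e$ is the equation
\[
 t_e[\dec n\,c_1/x_1,\dots,\dec n\,c_k/x_k]=0,
\]
whose free variables are the numbers $n,c_1,\dots,c_k$.

The next proof again follows Grilliot; compare~\cite{escardo15}.

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
$\EPA$ proves that if $e^{\mathrm{fin}}$ holds for all $n,\vec c$ and $e$
fails, then $(\exists^2)$ holds.
\end{lemma}
\begin{proof}
Fix $\vec x$ with $t_e\ne0$. Let $p_\xi(m)$ be the least $j<m$ with
$\xi j\ne0$, or $m$ if there is none. Put
$G(\xi)=t_e[p_\xi x_1/x_1,\dots,p_\xi x_k/x_k]$. If $\xi=0$, then $p_\xi$ is
the identity at every type, so $G(\xi)\ne0$. If $n$ is least with $\xi n\ne0$,
then $p_\xi=\pi_n$, so $G(\xi)=0$ by~\eqref{eq:tables} and
$e^{\mathrm{fin}}$. Thus $G$ decides whether $\xi=0$.
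\qed
\end{proof}

\begin{theorem}[Provability criterion]\label{thm:criterion}
For an equation $e$ of level at most three, the following are equivalent:
\begin{enumerate}
\item $\T\vdash e$;
\item $\EPAp\vdash e$;
\item $\T$ proves the numerical equation $e^{\mathrm{fin}}$, and $\RA$ proves
that $U(e)$ is well-founded.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by (F2) and
Lemma~\ref{lem:upper}. Assume (3) and argue in $\EPA$. If $e$ fails,
Lemma~\ref{lem:dichotomy} gives $(\exists^2)$. Then $U(e)$ is well-founded by
Lemma~\ref{lem:RA}, but has an infinite branch by
Lemma~\ref{lem:term-model}. Hence $\EPA\vdash e$, and
Theorem~\ref{thm:main} gives (1).
\qed
\end{proof}

The level restriction concerns only the type of the equation. Its two sides may
contain recursors of any type.

\section{Conclusion}
\label{sec:conclusion}

Quantifiers, classical logic and full extensionality add no equations to
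G\"odel's $\T$ at any finite type. The equality dialogues of its theorems stay
below $\eps$ up to level two, and their heights are cofinal in $\veb$ from
level three on.

We leave open whether Theorem~\ref{thm:criterion} extends beyond level three.
The obstacle is Lemma~\ref{lem:term-model}: at higher levels the arguments that
distinguish two queries need not be numbers. The proofs have not been
mechanised. The proof of Theorem~\ref{thm:main} is finitary and would be the
natural place to start.

\end{document}
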